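\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{dfnz}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\pa}{\partial}
\newcommand{\de}{\,\mathrm d}
\newcommand{\Ao}{A^\circ}
\newcommand{\ee}{\mathbf e}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\TC}{TC}

\begin{document}

\title{Willmore flow of surfaces with Navier or clamped boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Willmore flow of compact surfaces in $\R^3$ spanning a fixed curve, without symmetry assumptions. Under Navier boundary conditions, we prove that the flow of a surface of genus zero exists for all times and converges, provided that the initial energy plus twice the total curvature of the boundary is at most $8\pi$. For clamped discs we prove global existence beyond the Li--Yau threshold, in an energy range which admits self-intersections. Under an additional energy bound we also treat every genus. The proofs rest on an energy estimate for the velocity and on a rigidity theorem for Willmore surfaces bounded by a line.
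\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the long-time behavior of a surface which spans a fixed curve and moves by the Willmore flow. Let $\Sigma$ be a compact, connected, oriented surface with nonempty boundary. The Willmore energy of an immersion $f:\Sigma\to\R^3$ is
\[
\W(f)=\frac14\int_\Sigma H^2\de\mu ,
\]
where $H$ is the sum of the principal curvatures. We fix a smooth embedding $\gamma:\pa\Sigma\to\R^3$ with image $\Gamma$ and impose on $\pa\Sigma$ one of the conditions
\begin{align}
f&=\gamma, & H&=0 &&\text{(Navier conditions)},\label{N}\\
f&=\gamma, & \eta&=\eta_0 &&\text{(clamped conditions)}.\label{C}
\end{align}
Here $\eta$ is the outer unit conormal and $\eta_0$ is a given smooth unit normal field along $\Gamma$.

\medskip
For closed surfaces, Kuwert and Sch\"atzle~\cite{KS1,KS2,KS3} proved that a finite-time singularity forces the curvature to concentrate, and that spheres with energy at most $8\pi$ flow to round spheres. This is the level below which the Li--Yau inequality~\cite{LY} gives embeddedness, and Blatt~\cite{Bl} showed that it is optimal. The clamped flow of surfaces of revolution was studied by Schlierf~\cite{Sc1,Sc2} and Eichmann~\cite{Ei}. Very recently, Blatt and Schlierf~\cite{BS} removed the symmetry. For clamped surfaces of genus zero satisfying an explicit energy condition, they prove global existence and a dichotomy between convergence and subconvergence to a noncompact surface. They also show that convergence holds if the energy is in addition at most $4\pi$, and that this last constant is optimal.

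Less is known under Navier conditions, where the tangent plane is free to turn around $\Gamma$. We refer to Menzel~\cite{Me} for the short-time theory and to Deckelnick and Grunau~\cite{DG} for stationary surfaces of revolution. We know of no counterpart of the $8\pi$ theorem in this case.

\medskip
Our aim is to prove such a counterpart, and to show that for clamped discs the Li--Yau threshold is not the true limit. We set
\begin{equation}\label{defb}
b=\sup_{x\notin\Gamma}\int_\Gamma\frac{|(y-x)^\perp|}{|y-x|^2}\de s(y)\ \text{ under~\eqref{N}},\qquad
b=\sup_{x\notin\Gamma}\int_\Gamma\frac{\scal{y-x,\eta_0}}{|y-x|^2}\de s(y)\ \text{ under~\eqref{C}},
\end{equation}
where $\perp$ is the component normal to $\Gamma$. The Li--Yau threshold is then $8\pi-2b$, see~\cite{Sc2} and Lemma~\ref{simon}. The first integral is the length of the radial projection of $\Gamma$ from $x$. It is at least $2\pi$ if $x$ lies on a chord of a component of $\Gamma$, and it never exceeds the total curvature $\TC(\Gamma)$ by~\cite[Theorem~1.1]{EWW}. Hence
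\begin{equation}\label{bN}
2\pi\le b\le\TC(\Gamma)\qquad\text{under~\eqref{N}}.
\end{equation}
An initial surface is \emph{admissible} if it is smooth, satisfies the boundary conditions and has zero velocity on $\pa\Sigma$. Convergence of a flow always means smooth convergence as $t\to\infty$, up to reparametrization, to a Willmore immersion with the same boundary conditions.

\begin{teo}\label{thmN}
Let $f_0$ be admissible for the Navier conditions and let
\[
\W(f_0)+2b\le 8\pi ,
\]
which holds if $\W(f_0)+2\TC(\Gamma)\le8\pi$. Suppose that $\Sigma$ has genus zero or that $\W(f_0)\le\pi^2-2\pi$. Then the Willmore flow starting at $f_0$ exists for all times and converges. Unless it is stationary, it is embedded at all positive times and in the limit.

If $\Sigma$ is a disc and $\TC(\Gamma)<4\pi$, there is $\delta(\Gamma)>0$ such that the limit is an embedded minimal disc whenever $\W(f_0)\le\delta(\Gamma)$.
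\end{teo}

We call a maximal flow $f:[0,T)\times\Sigma\to\R^3$ \emph{regular} if $T=\infty$, the second fundamental form $A$ and each of its covariant derivatives are bounded on $[1,\infty)\times\Sigma$, and one of the following holds:
\begin{itemize}
\item the flow converges;
\item the diameter of $f(t,\Sigma)$ tends to infinity and $\W(f(t))\ge4\pi$ for all $t$.
\end{itemize}
We denote by $m$ the infimum of $\W$ among smooth immersions of $\Sigma$ satisfying~\eqref{C}.

\begin{teo}\label{thmC}
Let $f_0$ be admissible for the clamped conditions. The flow starting at $f_0$ is regular in each of the following cases:
\begin{enumerate}
\item[(a)] $\Sigma$ is a disc and $\W(f_0)\le\min\{m+4\pi,\,12\pi-2b\}$;
\item[(b)] $\W(f_0)\le8\pi-2b$, and either $\Sigma$ has genus zero or $\W(f_0)\le2\pi^2-4\pi$.
\end{enumerate}
If in addition $\W(f_0)\le4\pi$, the flow converges.
\end{teo}

The genus zero case of (b) is the setting of~\cite{BS}, and we claim no novelty for it. The threshold in (a) is never smaller than $8\pi-2b$. It admits self-intersecting discs (Remark~\ref{enneper}), so (a) cannot follow from an energy condition which forces embeddedness. In Proposition~\ref{sharp} we exhibit singular flows just above each of the two terms in the minimum. For the second term, however, our example has a triply covered boundary curve.

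Without any restriction on energy or genus we have the following criterion.

\begin{teo}\label{thmconc}
There is a universal $\varepsilon_0>0$ such that every maximal flow with Navier or clamped conditions is either regular or satisfies
\[
\limsup_{t\to T}\,\sup_{x\in\R^3}\int_{f(t)^{-1}(B_\rho(x))}|A|^2\de\mu\ge\varepsilon_0\qquad\text{for every }\rho>0 .
\]
\end{teo}

Our starting point is the method used by Diana~\cite{Di} for elastic curves with endpoints sliding on a line, which builds on~\cite{Lin,DLP,GMP}. One estimates time derivatives of the solution, because the boundary conditions can be differentiated in time and then control the boundary terms. Space derivatives of the curvature are recovered afterwards from the equation. For surfaces we apply this to the normal velocity $V$. Writing $\D=\int V^2\de\mu$, we obtain
\[
\D'\le C\big(1+\|A\|_\infty^4+\D\big)\D .
\]
As in Struwe's work on harmonic maps~\cite{St}, the integrability of $\D$ in time then reduces everything to the inequality $\|A\|_\infty^4\le C(1+\D)$, which concerns a single surface. We prove it by blow-up. The limits are complete Willmore surfaces, possibly bounded by a line, and we study them by means of Bryant's quartic differential~\cite{Bry}. This differential was used for boundary problems by Palmer~\cite{Pa} and, together with a Pohozaev identity, by Dall'Acqua~\cite{Da}. For limits without boundary see also~\cite{KS3,LN,Li}.

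\medskip
Section~2 sets up the problem and Section~3 recalls the short-time theory. Section~4 contains the curvature bounds. The theorems are proved in Section~5, using a gradient inequality which we check in the appendix.

\section{The Willmore flow}

\subsection{Notation}

Let $g$, $\mu$, $n$ be the metric, area measure and unit normal of $f$. We write $A_{ij}=\scal{\pa_i\pa_jf,n}$, $H=g^{ij}A_{ij}$ and $\Ao=A-\frac12Hg$, so that $\Delta f=Hn$ and $\dv\Ao=\frac12\nabla H$. The Gauss curvature is $K$. We set
\[
V=-\big(\Delta H+|\Ao|^2H\big),\qquad \D=\int V^2\de\mu ,
\]
and call $f$ a \emph{Willmore immersion} if $V=0$. Integrals over a subset of $\R^3$ are taken over its preimage. The density $\theta(x)$ is the number of preimages of $x$, boundary points counting one half. Under $f\mapsto\lambda f$, the quantities $\W$, $|A|$, $\D$ and the time variable are multiplied by $1$, $\lambda^{-1}$, $\lambda^{-4}$ and $\lambda^4$. By the Gauss--Bonnet theorem,
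\begin{equation}\label{GB}
\int_\Sigma|A|^2\de\mu\le4\W(f)-4\pi\chi(\Sigma)+2\TC(\Gamma).
\end{equation}

\subsection{First variation and the geometric problem}

Under a normal variation $\pa_tf=wn$ one has
\begin{equation}\label{evol}
\begin{gathered}
\pa_tg=-2wA,\qquad\pa_t\de\mu=-Hw\de\mu,\qquad\pa_tn=-\nabla w,\\
\pa_tA_{ij}=\nabla_i\nabla_jw-wA_{ik}A^k_j,\qquad\pa_tH=\Delta w+|A|^2w .
\end{gathered}
\end{equation}
Thus, for a general variation with normal component $w$,
\begin{equation}\label{firstvar}
\frac{d}{dt}\W=-\frac12\int_\Sigma Vw\de\mu+\int_{\pa\Sigma}\Big(\frac12\big(H\pa_\eta w-w\,\pa_\eta H\big)+\frac14H^2\scal{\pa_tf,\eta}\Big)\de s .
\end{equation}
In particular, $H=0$ is the natural condition when only the position of the boundary is fixed.

\begin{dfnz}
A smooth immersion $f_0$ is \emph{admissible} if it satisfies~\eqref{N} or~\eqref{C} and $V=0$ on $\pa\Sigma$. A \emph{Willmore flow} starting at $f_0$ is a family of immersions $f(t)$, $t\in[0,T)$, with the same boundary conditions, such that $f(0)=f_0$ and $\scal{\pa_tf,n}=V$. We require that, locally in time and up to reparametrization, $f$ is a normal graph of class $C^{\frac{4+\alpha}4,4+\alpha}$ over a smooth immersion, for some $\alpha\in(0,1)$.
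\end{dfnz}

\subsection{Energy monotonicity and density bounds}

Under either boundary condition, \eqref{firstvar} gives
\begin{equation}\label{mono}
\frac d{dt}\W(f(t))=-\frac12\D(t),\qquad\text{hence}\qquad\int_0^T\D\de t\le2\W(f_0).
\end{equation}
We also need Simon's formula~\cite{Si} with its boundary term, see also~\cite{NP,Sc2}. For $x\in\R^3$, $r>0$ and $y=f-x$, let
\[
\Phi_{x,r}=\begin{cases}
\dfrac{H^2}{16}+\dfrac{H\scal{y,n}}{2r^2}+\dfrac1{r^2}&\text{if }|y|<r,\\[2ex]
\Big(\dfrac H4+\dfrac{\scal{y,n}}{|y|^2}\Big)^2&\text{if }|y|\ge r.
\end{cases}
\]
On $B_r(x)$ we have $\Phi_{x,r}\ge(\frac1r-\frac{|H|}4)^2\ge\frac1{2r^2}-\frac{H^2}{16}$. Therefore
\begin{equation}\label{Phi}
\Phi_{x,r}\ge0,\qquad\frac{\mu(B_r(x))}{r^2}\le2\int\Phi_{x,r}\de\mu+\frac\W2,\qquad\lim_{r\to0}\int_{B_r(x)}\Phi_{x,r}\de\mu=\pi\theta(x).
\end{equation}
The field $Z_r=y/\max\{r,|y|\}^2$ satisfies $\Phi_{x,r}=\frac{H^2}{16}+\frac12\dv Z_r^\top$, where $\top$ is the tangential part. So, for every immersed compact surface,
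\begin{equation}\label{simonid}
\int_\Sigma\Phi_{x,r}\de\mu=\frac\W4+\frac12\int_{\pa\Sigma}\frac{\scal{y,\eta}}{\max\{r,|y|\}^2}\de s .
\end{equation}
If $\ell$ is the length of the boundary, letting $r\to0$ we find
\begin{equation}\label{far}
\W\ge4\pi-\frac{2\ell}{\dist(x,f(\pa\Sigma))}\qquad\text{for }x\in f(\Sigma)\setminus f(\pa\Sigma).
\end{equation}

\begin{lemma}\label{simon}
If $f$ satisfies~\eqref{N} or~\eqref{C}, then
\[
4\int_\Sigma\Phi_{x,r}\de\mu\le\begin{cases}\W+2b&\text{if }0<r\le\dist(x,\Gamma),\\ \W+2b-2\pi+C(\Gamma)\,r&\text{if }x\in\Gamma.\end{cases}
\]
In particular $\W\ge4\pi-2b$, and $f$ is an embedding if $\W<8\pi-2b$.
\end{lemma}

\begin{proof}
Let $I(x)=\int_{\pa\Sigma}\scal{y,\eta}|y|^{-2}\de s$. Since $I\le b$ outside $\Gamma$, the first case follows from~\eqref{simonid}. If $x\in\Gamma$, then $|\scal{y,\eta}|\le C(\Gamma)|y|^2$ on $\pa\Sigma$, so the boundary integral in~\eqref{simonid} differs from $I(x)$ by at most $C(\Gamma)r$. For $x_\varepsilon=x-\varepsilon\eta(x)$ we have
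\[
b\ge I(x_\varepsilon)=\int_{\pa\Sigma}\frac{\scal{y,\eta}+\varepsilon\scal{\eta(x),\eta}}{(1+O(\varepsilon))|y|^2+\varepsilon^2}\de s\longrightarrow I(x)+\pi\qquad\text{as }\varepsilon\to0^+ .
\]
This proves the second case. The last assertions follow as $r\to0$: if $\W<8\pi-2b$, then $\theta<2$ outside $\Gamma$ and $\theta<\frac32$ on $\Gamma$.
\end{proof}

\section{Short-time existence}

The following result is standard (compare~\cite{Me,Sc1}). We recall the argument because the structure of the equations is needed later.

\begin{prop}\label{short}
Every admissible $f_0$ is the initial datum of a maximal Willmore flow, unique up to reparametrization and smooth for $t>0$.
\end{prop}

\begin{proof}
Up to reparametrization, an immersion which is $C^1$-close to $f_0$ and has the same boundary is of the form $f_0+un_0$ with $u=0$ on $\pa\Sigma$. The motion equation becomes
\begin{equation}\label{grapheq}
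\pa_tu+g^{ij}g^{kl}\nabla_{ijkl}u=B_1*\nabla^3u+B_0 ,
\end{equation}
where $g$ depends on $(x,u,\nabla u)$ and $B_0,B_1$ on $(x,u,\nabla u,\nabla^2u)$. The clamped condition reads $\pa_\eta u=0$, with $\eta$ the conormal of $f_0$. On $\pa\Sigma$ the metric is $g_0+du\otimes du$, which is diagonal in the frame of tangent and conormal. Hence $H=0$ reads $\nabla^2u(\eta,\eta)=\beta(x,\pa_\eta u)$ with $\beta$ smooth.

The principal part of the linearization at $u=0$ is $\pa_t+\Delta^2$. To check the Lopatinskii--Shapiro condition, let $v$ be a decaying solution of $\lambda v+(\pa_s^2-\xi^2)^2v=0$ on $[0,\infty)$, where $\Re\lambda\ge0$ and $(\lambda,\xi)\ne0$. Suppose that $v=v'=0$ or $v=v''=0$ at $s=0$. Testing with $\bar v$ gives
\[
\lambda\int_0^\infty|v|^2\de s+\int_0^\infty|v''-\xi^2v|^2\de s=0 .
\]
So $v''=\xi^2v$, and $v(0)=0$ forces $v=0$. Admissibility is exactly the compatibility required in $C^{\frac{4+\alpha}4,4+\alpha}$. Solonnikov's theory~\cite[Theorem~4.9]{So} and the contraction principle give a unique local solution, and local Schauder estimates make it smooth for $t>0$.
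\end{proof}

The tangential velocity vanishes on $\pa\Sigma$, so for $t>0$ it can be removed by diffeomorphisms fixing $\pa\Sigma$. From now on we assume $\pa_tf=Vn$ for $t>0$. By uniqueness and~\eqref{mono}, either the flow is stationary or $\W(f(t))<\W(f_0)$ for all $t>0$.

\section{Curvature bounds}

\subsection{Local bounds in terms of the velocity}

We call the boundary data \emph{normalized} if $\Gamma$ has an embedded tubular neighborhood of radius $2$, and the arclength derivatives of orders $1$ to $10$ of its unit tangent, and of $\eta_0$ in the clamped case, are bounded by $1$. Any data become normalized after a dilation by a factor $\lambda\ge\lambda_0$, with $\lambda_0$ depending on the data. A line with constant $\eta_0$ is normalized at every scale.

We use two kinds of charts. An \emph{interior chart} is the graph of a function $u$ over a planar disc. A \emph{boundary chart} is a parametrization
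\[
(x_1,x_2)\mapsto\Gamma(x_1)+x_2e_2(x_1)+u(x_1,x_2)e_3(x_1)
\]
over a half-disc in $\{x_2\ge0\}$, where $x_1$ is arclength and $e_2,e_3$ is a parallel orthonormal frame of the normal bundle of $\Gamma$. On $\{x_2=0\}$ we have $u=0$. The clamped condition prescribes $\pa_2u$ there, and the Navier condition is
\begin{equation}\label{navchart}
\pa_2^2u=\big(1+(\pa_2u)^2\big)\scal{\Gamma'',\pa_2u\,e_2-e_3}.
\end{equation}
In both kinds of charts the flow has the form~\eqref{grapheq}. We write $\Omega_s$ for the disc or half-disc of radius $s$.

Suppose that the data are normalized and $|A|\le1$ on $B_1(f(p))$. The normal is then $1$-Lipschitz near $p$. Hence $p$ lies in the part $\Omega_r$ of a chart defined on $\Omega_{4r}$, with image in $B_1(f(p))$ and
\[
r\ge r_0,\qquad|\nabla u|\le1,\qquad|\nabla^2u|\le C ,
\]
where $r_0$ and $C$ are universal. One takes a boundary chart if $p$ is close to $\pa\Sigma$ and an interior chart otherwise. This and the next lemma also apply to proper immersions of noncompact surfaces.

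\begin{lemma}\label{local}
In this situation, let $\|V\|_{L^2}\le1$.
\begin{enumerate}
\item[(i)] The norms $\|u\|_{W^{4,2}(\Omega_{3r})}$ and $\|A\|_{W^{2,2}(\Omega_{3r})}$ are universally bounded.
\item[(ii)] If $|A|(p)\ge\delta>0$, then $\int_{B_1(f(p))}|A|^2\de\mu\ge c(\delta)>0$.
\item[(iii)] If $V=0$, every derivative of $u$ is bounded on $\Omega_{2r}$ in terms of the boundary data. Here it suffices to assume $u\in W^{4,2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definition of $V$ is a linear elliptic equation of fourth order for $u$. By the structure in~\eqref{grapheq}, its leading coefficients are Lipschitz, its other coefficients are bounded, and its right-hand side is bounded in $L^2$. For interior and clamped charts, (i) follows from the local estimates of~\cite{ADN}.

In the Navier case we use two equations of second order, see~\cite[Chapter~9]{GT}. From $\Delta H=-V-|\Ao|^2H$ and $H=0$ on $\{x_2=0\}$, we bound $H$ in $W^{2,2}\subset W^{1,4}$ on a smaller half-disc. Next,
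\[
g^{ij}\pa_i\pa_ju=c_1(x,u,\nabla u)H+c_0(x,u,\nabla u),\qquad u=0\text{ on }\{x_2=0\},
\]
bounds $u$ in $W^{3,4}$. Now $g^{ij}$ is bounded in $W^{2,4}$ and the right-hand side in $W^{2,2}$. Differentiating twice in $x_1$ bounds $\pa_1^2u$ in $W^{2,2}$, and the equation gives the two remaining fourth derivatives.

Assertion (ii) follows from $W^{2,2}\subset C^{1/2}$. For (iii) one iterates the corresponding $L^p$ and Schauder regularity results.
\end{proof}

\begin{lemma}\label{compact}
Let $f_j:\Sigma\to\R^3$ satisfy~\eqref{N} or~\eqref{C} with normalized data, which converge locally smoothly or leave every compact set. Suppose that $|A_j|\le1$, that $\D(f_j)\to0$, and that $f_j(p_j)$ is bounded. Then a subsequence converges to a smooth Willmore immersion $f:M\to\R^3$ of a complete, connected, oriented surface, which satisfies the limiting conditions on $\pa M$, if this is nonempty.

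More precisely, there are embeddings $\varphi_j$ of an exhaustion of $M$ into $\Sigma$, preserving boundary and interior, such that $\varphi_j^{-1}(p_j)$ converges and $f_j\circ\varphi_j\to f$ in $C^2_{\rm loc}$. The convergence is smooth if each $\nabla^kA_j$ is uniformly bounded.
\end{lemma}

\begin{proof}
This is the usual patching of graphs~\cite{La,Bre}, with half-discs among the domains. Each intrinsic ball around $p_j$ is covered by a bounded number of charts. After a diagonal choice, their intersection pattern is independent of $j$. By Lemma~\ref{local} the charts converge weakly in $W^{4,2}$ and strongly in $C^2$, and the transition maps converge in $C^2$. Gluing the limit charts gives $M$, $f$ and $\varphi_j$. As $V$ is affine in the third and fourth derivatives of $u$, the limit satisfies $V=0$. It is smooth by Lemma~\ref{local}(iii).
\end{proof}

\subsection{Bound on $\|V\|_{L^2}$}

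\begin{prop}\label{velocity}
At each positive time at which the data are normalized, $|A|\le1$ and $\D\le1$, we have
\begin{equation}\label{Vest}
\D'+c\|V\|_{W^{2,2}(\Sigma)}^2\le C\D
\end{equation}
with universal constants. Consequently, every Willmore flow satisfies
\begin{equation}\label{Dode}
\D'\le C\big(\lambda_0^4+\|A\|_\infty^4+\D\big)\D\qquad\text{for }t>0 .
\end{equation}
\end{prop}

\begin{proof}
We first differentiate the boundary conditions in time, using~\eqref{evol}. From $f=\gamma$ we get $V=0$ on $\pa\Sigma$. In the clamped case $n$ is fixed there, so $\nabla V=0$. In the Navier case $0=\pa_tH=\Delta V$. In both cases
\begin{equation}\label{nobdry}
\int_\Sigma V\Delta^2V\de\mu-\int_\Sigma(\Delta V)^2\de\mu=\int_{\pa\Sigma}\big(V\pa_\eta\Delta V-\pa_\eta V\,\Delta V\big)\de s=0 .
\end{equation}
The variation of the Laplacian is
\[
(\pa_t\Delta)h=2V\scal{A,\nabla^2h}+2A(\nabla V,\nabla h)+\scal{V\nabla H-H\nabla V,\nabla h}.
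\]
Together with~\eqref{evol} this gives $\pa_tV=-\Delta^2V+P$, where
\[
|P|\le C\Big(|A|^2|\nabla^2V|+|A||\nabla A||\nabla V|+\big(|A||\nabla^2A|+|\nabla A|^2+|A|^4\big)|V|\Big).
\]
By~\eqref{nobdry},
\begin{equation}\label{Did}
\D'+2\int_\Sigma(\Delta V)^2\de\mu=\int_\Sigma\big(2VP-HV^3\big)\de\mu .
\end{equation}

Using a maximal separated set, choose charts whose parts $\Omega_{2r}$ cover $\Sigma$ and whose domains have universally bounded overlap. In each of them $\nabla^2A$ is bounded in $L^2$ and $\nabla A$ in $L^4$, by Lemma~\ref{local}. Since $\D\le1$, with all norms taken on $\Omega_{2r}$ we get
\[
\int_{\Omega_{2r}}|2VP-HV^3|\de\mu\le C\|V\|_{L^\infty}\|V\|_{W^{2,2}}\le\varepsilon\|V\|_{W^{2,2}}^2+C_\varepsilon\|V\|_{L^2}^2 .
\]
As $V=0$ on $\pa\Sigma$, we also have
\[
\|V\|_{W^{2,2}(\Omega_{2r})}\le C\big(\|\Delta V\|_{L^2(\Omega_{3r})}+\|V\|_{L^2(\Omega_{3r})}\big).
\]
Summing over the charts and taking $\varepsilon$ small, \eqref{Did} yields~\eqref{Vest}. To obtain~\eqref{Dode} at a given time, dilate the flow by the value of $\max\{\lambda_0,\|A\|_\infty,\D^{1/4}\}$ at that time.
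\end{proof}

\begin{prop}\label{continuation}
Suppose that a maximal flow satisfies, for some $\Lambda$ and $t_0\in(0,T)$,
\begin{equation}\label{key}
\|A\|_\infty^4\le\Lambda(1+\D)
\end{equation}
on $[t_0,T)$. Then $T=\infty$, each $\nabla^kA$ is bounded on $[t_0,\infty)\times\Sigma$, and $\D(t)\to0$.
\end{prop}

\begin{proof}
By~\eqref{Dode}, $(\log(1+\D))'\le C\D$. Thus~\eqref{mono} bounds $\D$, and~\eqref{key} bounds $A$. After a dilation, \eqref{Vest} holds on $[t_0,T)$ and gives $\int_{t_0}^T\|V\|_{W^{2,2}}^2\de t<\infty$.

On an interval $J\subset[t_0,T)$ of length $\tau\le1$ we therefore have
\[
\int_J\big(\|V\|_\infty+\|\nabla V\|_{L^2}\big)\de t\le C\sqrt\tau .
\]
By~\eqref{evol}, during $J$ both $f$ and $g$ change by at most $C\sqrt\tau$, and so does $n$ in $L^2$. Being uniformly Lipschitz, $n$ changes by at most $C\tau^{1/4}$ pointwise. So for a fixed small $\tau$, the surfaces $f(t)$, $t\in J$, are described near any given point by functions $u(t,\cdot)$ in the coordinates of one chart, on a slightly smaller domain.

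These functions are bounded in $W^{4,2}$, and $\pa_tu$ is bounded in $L^2$. By interpolation, $\nabla^2u$ is uniformly H\"older continuous in $(t,x)$, and $\nabla u$ is uniformly H\"older continuous in $t$ with every exponent below $\frac12$. Hence~\eqref{grapheq} is a linear parabolic equation with H\"older coefficients. Since $W^{4,2}\subset W^{3,p}$, the right-hand side of~\eqref{navchart} is bounded in the trace space $W_p^{\frac12-\frac1{4p},\,2-\frac1p}$ for every $p<\infty$. The local $L^p$ estimates of~\cite{So} bound $\pa_tu$ and $\nabla^4u$ in $L^p$, and so $u$ in $C^{\frac{3+\alpha}4,3+\alpha}$, on smaller cylinders. Repeated Schauder estimates then bound all derivatives of $u$ during the second half of $J$. Thus each $\nabla^kA$ is bounded on $[t_0,T)$.

If $T<\infty$, integrating~\eqref{evol} and its derivatives shows, as in~\cite{KS2}, that $f(t)$ converges smoothly to an immersion $f(T)$. This immersion is admissible, so Proposition~\ref{short} extends the flow, a contradiction. Finally, $\D'\le C\D$ and~\eqref{mono} imply $\D\to0$.
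\end{proof}

\subsection{Complete Willmore surfaces bounded by a line}

\begin{dfnz}
A \emph{bubble} is a smooth proper Willmore immersion $f:M\to\R^3$ of a connected, oriented, noncompact surface, with
\[
\int_M|A|^2\de\mu<\infty,\qquad\mu(B_R(0))\le CR^2\quad\text{for all }R>0 .
\]
We require that either $\pa M=\emptyset$, or $f$ maps $\pa M$ diffeomorphically onto a line $L$ through the origin. In the latter case, along $\pa M$ either $H=0$ (a \emph{Navier bubble}) or $n$ is constant (a \emph{clamped bubble}).
\end{dfnz}

We write $M_R=\{|f|\le R\}$ and $C_R=\{|f|=R\}$.

\begin{lemma}\label{ends}
Let $f$ be a bubble.
\begin{enumerate}
\item[(i)] The limit $\theta_\infty=\lim_{R\to\infty}\mu(M_R)/(\pi R^2)$ exists. For every $x\in\R^3$ if $\pa M=\emptyset$, and for every $x\in L$ otherwise,
\begin{equation}\label{bubbleid}
\pi\theta(x)+\int_M\Big(\frac H4+\frac{\scal{f-x,n}}{|f-x|^2}\Big)^2\de\mu=\pi\theta_\infty+\frac{\W(f)}4 .
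\end{equation}
\item[(ii)] At infinity, $|\nabla^kA|=o(|f|^{-1-k})$ for all $k\ge0$, and $\scal{f,n}=o(|f|)$.
\item[(iii)] For large $R$, the surface $M_R$ is connected and $\{|f|\ge R\}$ is diffeomorphic to $C_R\times[R,\infty)$. The component of $C_R$ in a given end has length $(2\pi d+o(1))R$. The \emph{multiplicity} $d$ is a positive integer, except for the end containing $\pa M\setminus M_R$, where $d\in\{\frac12,\frac32,\dots\}$. The multiplicities add up to $\theta_\infty$.
\item[(iv)] If an end has multiplicity $1$ or $\frac12$, its part in $\{R\le|f|\le8R\}$, dilated by $1/R$, is arbitrarily $C^2$-close to a flat annulus or half-annulus for large $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $r<R$ apply the divergence theorem to $(Z_r-Z_R)^\top$, which has compact support and is tangent to $\pa M$. This gives
\[
\int_{B_R(x)}\Phi_{x,r}\de\mu=\int_{B_R(x)}\Phi_{x,R}\de\mu=\frac{\mu(B_R(x))}{R^2}+\frac{\W(f)}4+o(1)\qquad\text{as }R\to\infty .
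\]
Here we used $R^{-1}\int_{B_R(x)}|H|\de\mu\to0$, which follows from $H\in L^2$ and the area bound. The left-hand side is monotone in $R$, so the limit exists, and it is clearly independent of $x$. Then let $r\to0$.

(ii) Suppose that $|f(q)|=R$ and $R|A|(q)\ge2\delta$, with $\delta\in(0,1)$. Let $p$ maximize $\sigma|A|$, where $\sigma=(R/2-|f-f(q)|)_+$, and put $s=\delta/(2|A|(p))$. Then $s\le\sigma(p)/2$ and $|A|\le2|A|(p)$ on $B_s(f(p))$. After a dilation by $1/s$, Lemma~\ref{local}(ii) gives $\int_{\{|f|\ge R/2\}}|A|^2\de\mu\ge c(\delta/2)$. This is impossible for large $R$, so $|A|=o(|f|^{-1})$. Lemma~\ref{local}(iii) at scale $|f|/2$ and interpolation give the decay of the derivatives.

By~\eqref{bubbleid}, the function $h=\scal{f,n}/|f|$ satisfies $\int h^2|f|^{-2}\de\mu<\infty$. Since $|\nabla h|\le C/|f|$ and there are charts of size comparable to $|f|$, we get $h\to0$.

(iii) By (ii), $|\nabla|f||\to1$, and $\nabla|f|$ is tangent to $\pa M$. Its flow gives the product structure, and so $M_R$ is connected. The identity
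\[
2\mu(M_R)+\int_{M_R}H\scal{f,n}\de\mu=\int_{C_R}|f^\top|\de s
\]
shows that $C_R$ has length $(2\pi\theta_\infty+o(1))R$. Let $c$ be a component of $f(C_R)/R$, parametrized by arclength. We have $\scal{c'',c}=-1$, $\scal{c'',n}=o(1)$ and $\scal{c,n}=o(1)$, hence
\begin{equation}\label{great}
c''=-c+o(1).
\end{equation}
Thus $c$ follows a great circle. If it is closed, its length is close to a positive multiple of $2\pi$. If $\pa M\ne\emptyset$, exactly one component is an arc. It joins antipodal points, so its length is close to an odd multiple of $\pi$. These lengths are continuous in $R$, so they converge.

(iv) The dilated piece has bounded intrinsic diameter, and on it $A$ and $\scal{f,n}$ tend to zero. It is therefore a $C^2$-small multivalued graph over a plane through the origin. By (iii) it has one sheet.
\end{proof}

\begin{lemma}\label{reflect}
Every clamped bubble is a Navier bubble. Every Navier bubble extends, by the rotation of angle $\pi$ around $L$, to a bubble without boundary defined on the double $\widehat M$ of $M$.
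\end{lemma}

\begin{proof}
For a constant vector $e$, the function $w=\scal{n,e}$ satisfies $\nabla w=-Ae^\top$ and $\Delta w+|A|^2w=-\scal{\nabla H,e}$, while $\dv e^\top=Hw$. Hence
\[
Z=w\nabla H-H\nabla w-\tfrac12H^2e^\top\qquad\text{has}\qquad\dv Z=-Vw=0 .
\]
For a clamped bubble let $e$ be the constant conormal. Along $\pa M$ we have $w=0$ and $A(\eta,\eta)=H$, so $\scal{Z,\eta}=\frac12H^2$. On $C_R$ we have $|Z|=o(R^{-2})$. The divergence theorem on $M_R$ gives $\int_{\pa M}H^2\de s=0$ as $R\to\infty$.

For a Navier bubble, \eqref{navchart} says that $u=\pa_2^2u=0$ on $\{x_2=0\}$ in each boundary chart. The odd extension of $u$ is then of class $W^{4,\infty}$ and solves $V=0$ almost everywhere. It is smooth by Lemma~\ref{local}(iii).
\end{proof}

\begin{prop}\label{liouville}
A bubble of genus zero with one end and $\W(f)<4\pi$ is minimal. It is flat in each of the following cases: it is clamped; $\theta_\infty<\frac32$; $\pa M=\emptyset$ and $\theta_\infty<3$.
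\end{prop}

\begin{proof}
Let $\widehat M$ be the double from Lemma~\ref{reflect}, or $M$ itself if $\pa M=\emptyset$. Then $\widehat M_R$ is a disc for large $R$. If $\Ao\equiv0$, then $\widehat M$ is a plane, so we assume $\Ao\not\equiv0$. Steps 1 and 3 recall constructions of Bryant~\cite{Bry}.

\smallskip
\emph{Step 1: the quartic differential.} In $\R^5$ with the form $\xi_1^2+\dots+\xi_4^2-\xi_5^2$ consider
\[
X=\Big(f,\frac{|f|^2-1}2,\frac{|f|^2+1}2\Big),\quad N=\big(n,\scal{f,n},\scal{f,n}\big),\quad\ee=(0,1,1),\quad Y=\frac H2X+N .
\]
The only nonzero products among $X$, $\pa_iX$, $N$, $\ee$ are $\scal{\pa_iX,\pa_jX}=g_{ij}$, $\scal{N,N}=1$ and $\scal{X,\ee}=-1$. From $\pa_jN=-A_j^k\pa_kX$ and $\nabla^2X=AN+g\ee$ we compute
\begin{align}
\pa_jY&=\tfrac12\pa_jH\,X-(\Ao)_j^k\pa_kX,\label{dY}\\
\nabla_i\nabla_jY&=\tfrac12\nabla_i\nabla_jH\,X+\tfrac12\pa_jH\,\pa_iX-\nabla_i(\Ao)_j^k\pa_kX-(\Ao)_j^kA_{ik}N-\Ao_{ij}\ee .\label{ddY}
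\end{align}
Thus $\scal{Y,Y}=1$, $\scal{\pa_iY,\pa_jY}=\frac12|\Ao|^2g_{ij}$ and, since $V=0$,
\begin{equation}\label{harm}
\Delta Y+|\Ao|^2Y=0 .
\end{equation}
In a conformal coordinate $z$, the vector $Y_{zz}$ is orthogonal to $Y$ and $Y_z$, and $Y_{z\bar z}$ is a multiple of $Y$. Hence $Q=\scal{Y_{zz},Y_{zz}}\,dz^4$ is a well-defined holomorphic differential. By~\eqref{ddY} and Lemma~\ref{ends},
\begin{equation}\label{Qdecay}
|Q|_g\le C\big(|A||\nabla^2A|+|\nabla A|^2+|A|^4\big)=o(|f|^{-4}).
\end{equation}

\smallskip
\emph{Step 2: $Q$ vanishes.} Fix $p\in\widehat M$. Let $\phi_R$ map the closed unit disc conformally onto $\widehat M_R$, with $\phi_R(0)=p$, and write $\phi_R^*Q=q\,dz^4$. As $|q|^{1/4}$ is subharmonic,
\[
|Q(p)|_g^{1/4}\,|\phi_R'(0)|_g\le\frac1{2\pi}\int_{\pa\widehat M_R}|Q|_g^{1/4}\de s .
\]
The right-hand side tends to zero by~\eqref{Qdecay}, because $\pa\widehat M_R$ has length $O(R)$. By the Schwarz lemma $|\phi_R'(0)|_g$ is nondecreasing in $R$. So $Q(p)=0$.

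\smallskip
\emph{Step 3: $Y$ is orthogonal to a constant null vector.} We work on a coordinate disc where $\Ao\ne0$. The orthogonal complement of $Y,\pa_1Y,\pa_2Y$ is a Lorentzian plane containing $X$. Let $X^*$ be its null vector with $\scal{X,X^*}=1$. Then $Y_{zz}=a_0Y_z+a_1X+a_2X^*$, where
\[
a_2=-\scal{Y_z,X_z}=\Ao(\pa_z,\pa_z)\ne0,\qquad0=\scal{Y_{zz},Y_{zz}}=2a_1a_2 .
\]
Thus $\scal{Y_{zz},X^*}=a_1=0$. It follows that $X_z^*$ is orthogonal to $Y$, $Y_z$, $Y_{\bar z}$ and $X^*$, so it is a multiple of $X^*$. Hence $X^*$ is proportional to a constant null vector $v\ne0$. By~\eqref{harm} and unique continuation, $\scal{Y,v}=0$ on all of $\widehat M$.

\smallskip
\emph{Step 4: minimality.} If $v$ is a multiple of $\ee$, then $H=0$. Otherwise we may take $v=(x_0,\frac{|x_0|^2-1}2,\frac{|x_0|^2+1}2)$ with $x_0\in\R^3$, and $\scal{Y,v}=0$ reads
\begin{equation}\label{x0}
\tfrac14H|f-x_0|^2+\scal{f-x_0,n}=0 .
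\end{equation}
If $\pa M=\emptyset$ or $x_0\in L$, then~\eqref{bubbleid} gives $\W(f)=4\pi(\theta(x_0)-\theta_\infty)$. This is an integer multiple of $4\pi$ by Lemma~\ref{ends}(iii), so $\W(f)=0$.

In the remaining case $H=0$ on $\pa M$, so by~\eqref{x0} the normal there is orthogonal to the plane through $L$ and $x_0$. It is therefore constant along $\pa M$, and with $H=0$ this gives $A=0$ on $\pa M$. Pairing~\eqref{dY} with $v$, we get $|f-x_0|^2\nabla H=0$ on $\pa M$. So $H$ solves $\Delta H+|\Ao|^2H=0$ with zero Cauchy data, and $H\equiv0$.

\smallskip
\emph{Step 5: flatness.} If $f$ is clamped with boundary normal $n_0$, the harmonic function $\scal{f,n_0}$ has zero Cauchy data and vanishes.

If $\theta_\infty<\frac32$, take $x\in f(M)$, with $x\in L$ if there is a boundary. Then $\theta(x)\ge\theta_\infty$, and~\eqref{bubbleid} gives $\scal{f-x,n}\equiv0$. Differentiating, $A(f-x)^\top=0$. As $A$ is trace-free, $A=0$.

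Finally, if $\pa M=\emptyset$, the Gauss--Bonnet theorem and~\eqref{great} give $\int K\de\mu=2\pi(1-\theta_\infty)$. The total curvature of a complete oriented minimal surface in $\R^3$, when finite, is a multiple of $4\pi$~\cite{Os}. So $\theta_\infty$ is odd, and $\theta_\infty<3$ reduces to the previous case.
\end{proof}

Let $w_*=\pi^2-2\pi$ under Navier conditions and $w_*=2\pi^2-4\pi$ under clamped conditions.

\begin{lemma}\label{genus}
Let $f$ be a bubble of positive genus with $\theta_\infty\le1$. Then $\W(f)\ge2\pi^2-4\pi$ if $\pa M=\emptyset$, and $\W(f)\ge w_*$ otherwise.
\end{lemma}

\begin{proof}
Let $\pa M=\emptyset$. By Lemma~\ref{ends}(iv), a cut-off makes the end exactly planar at an arbitrarily small cost in energy. An inversion at a point outside the surface then gives a closed surface of the same genus. Its energy is larger by $4\pi$, by the invariance of $\int|\Ao|^2\de\mu$ and the Gauss--Bonnet theorem. Closed immersed surfaces of positive genus have energy at least $2\pi^2$~\cite{MN,LY}, which proves the claim.

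For a Navier bubble apply this to the double. For a clamped bubble, $A=0$ on $\pa M$ by Lemma~\ref{reflect}. Attaching a half-plane gives a $C^2$ immersion with the same energy, to which the argument applies after smoothing.
\end{proof}

\subsection{Bound on $\|A\|_{L^\infty}$}

\begin{prop}\label{sup}
Fix $\Sigma$, the boundary data and a number $E$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\Sigma$ is a disc, the conditions are clamped, and $E<\min\{m+4\pi,12\pi-2b\}$;
\item[(b)] $E<8\pi-2b$, and either $\Sigma$ has genus zero or $E<w_*$.
\end{enumerate}
Then there is $\Lambda$ such that~\eqref{key} holds for every smooth immersion satisfying the boundary conditions and $\W\le E$.
\end{prop}

\begin{proof}
\emph{Blow-up.} Otherwise there are such immersions with $\lambda_j=\|A_j\|_\infty=|A_j|(p_j)$ and $\lambda_j^{-4}(1+\D_j)\to0$. Let $f_j$ be their dilations by $\lambda_j$, with boundaries $\Gamma_j$. Passing to a subsequence and translating, we are in one of two cases:
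\begin{itemize}
\item $f_j(p_j)=0$ and $\dist(0,\Gamma_j)\to\infty$;
\item $f_j(p_j)$ is bounded, $0\in\Gamma_j$, and $\Gamma_j$ converges to a line $L$.
\end{itemize}
Lemma~\ref{compact} gives a limit $f:M\to\R^3$ with $\max|A|=1$. If $\pa M\ne\emptyset$, it is mapped diffeomorphically onto $L$, because $\gamma$ is an embedding. The surface $M$ is not closed, since $\Sigma$ is connected and has boundary.

By~\eqref{GB}, $\int_M|A|^2\de\mu<\infty$. By~\eqref{Phi} and Lemma~\ref{simon}, whose error term is now $C(\Gamma)r/\lambda_j$, we have $\mu(B_R(0))\le CR^2$. As the charts have uniform size, $f$ is proper. Thus $f$ is a nonflat bubble. Since $\Phi_{0,R}\ge0$, we may restrict the integral in Lemma~\ref{simon} to $\varphi_j(\{|f|<R\})$. Letting $j\to\infty$ and then $R\to\infty$ gives
\begin{equation}\label{budget}
4\pi\theta_\infty+\W(f)\le\begin{cases}E+2b&\text{if }\pa M=\emptyset,\\E+2b-2\pi&\text{if }\pa M\ne\emptyset.\end{cases}
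\end{equation}
Moreover, $\W(f)\le E$, and the genus of $M$ is at most that of $\Sigma$.

\smallskip
\emph{Case} (b). By~\eqref{budget} and Lemma~\ref{ends}(iii), $f$ has a single end, of multiplicity $1$ or $\frac12$, and $\W(f)<4\pi$. Its genus is zero, by assumption or by Lemma~\ref{genus}. By Proposition~\ref{liouville} it is flat, a contradiction.

\smallskip
\emph{Case} (a). Now~\eqref{budget} gives
\begin{equation}\label{budget3}
\theta_\infty+\frac{\W(f)}{4\pi}<3\quad\text{if }\pa M=\emptyset,\qquad\theta_\infty+\frac{\W(f)}{4\pi}<\frac52\quad\text{if }\pa M\ne\emptyset .
\end{equation}
By Proposition~\ref{liouville}, it suffices to show that $f$ has one end and $\W(f)<4\pi$.

Let $k$ be the number of ends and fix a large $R$. The set $\varphi_j(M_R)$ is a connected subdomain of the disc $\Sigma$. Hence exactly $k-1$ components of $\varphi_j(C_R)$ bound discs in the interior of $\Sigma$ which lie outside this subdomain. We call the remaining component, and its end, \emph{outer}. It is the arc if $\pa M\ne\emptyset$. Along a subsequence, the outer end depends on neither $j$ nor $R$.

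If the outer end has multiplicity at least $2$, or at least $\frac32$ when $\pa M\ne\emptyset$, then~\eqref{budget3} already gives $k=1$ and $\W(f)<4\pi$. Otherwise its multiplicity is $1$ or $\frac12$, and we claim that
\begin{equation}\label{surgery}
E\ge m+\W(f)+4\pi(k-1).
\end{equation}
Since $E<m+4\pi$, this will finish the proof.

Let $G_j$ be the disc belonging to one of the $k-1$ other ends. The curves $f_j(\pa G_j)$ have bounded length and stay in $B_{2R}(0)$. For large $j$, $G_j$ contains the image under $\varphi_j$ of any given compact part of that end beyond $C_R$. So $\sup_{G_j}|f_j|\to\infty$, and~\eqref{far} gives $\liminf_j\W(f_j|_{G_j})\ge4\pi$. The union $U_j$ of $\varphi_j(M_R)$ and these discs therefore satisfies
\[
\liminf_{j\to\infty}\W(f_j|_{U_j})\ge\W(f|_{M_R})+4\pi(k-1).
\]

We now remove $U_j$. By Lemma~\ref{ends}(iv), along the outer end $f_j/R$ contains a graph $x_3=u_j(x_1,x_2)$ over the annulus or half-annulus $\{2\le|x|\le4\}$. Here $\limsup_j\|u_j\|_{C^2}\le\varepsilon(R)$, and $\varepsilon(R)\to0$ as $R\to\infty$. If $\pa M=\emptyset$ we use Euclidean coordinates. Otherwise we use the coordinates
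\[
\Gamma(x_1)-x_2\eta_0(x_1)+x_3n(x_1)
\]
built from the dilated boundary data. They converge smoothly to Euclidean ones, and in them $u_j=\pa_2u_j=0$ on $\{x_2=0\}$.

Multiply $u_j$ by a fixed cut-off function which is $0$ near $|x|=2$ and $1$ near $|x|=4$. Then replace the part of $\Sigma$ enclosed by the curve $|x|=2$, which contains $U_j$, by the disc or half-disc $\{x_3=0,\,|x|\le2\}$. The result is a smooth immersed disc satisfying~\eqref{C} for the dilated data. Consequently
\[
m\le E-\liminf_{j\to\infty}\W(f_j|_{U_j})+C\varepsilon(R)^2 .
\]
Letting $R\to\infty$ proves~\eqref{surgery}.
\end{proof}

\section{Long-time existence}

\begin{prop}\label{regular}
A maximal flow satisfying~\eqref{key} on some interval $[t_0,T)$ is regular. If moreover $\W(f_0)\le4\pi$, it converges.
\end{prop}

\begin{proof}
Proposition~\ref{continuation} gives $T=\infty$, the curvature bounds and $\D\to0$. If the diameter tends to infinity, then $\W(f(t))\ge4\pi$ for all $t$, by~\eqref{far} and~\eqref{mono}. As such a flow is not stationary, this requires $\W(f_0)>4\pi$.

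Otherwise the diameter is bounded along some sequence $t_j\to\infty$. So is the area, by
\[
2\mu(\Sigma)=-\int_\Sigma H\scal{f,n}\de\mu+\int_{\pa\Sigma}\scal{f,\eta}\de s
\]
and the Cauchy--Schwarz inequality. The limit in Lemma~\ref{compact} is then compact. Thus, up to reparametrization, a subsequence of $f(t_j)$ converges smoothly to a Willmore immersion $f_\infty$ of $\Sigma$.

We conclude as in~\cite{CFS}. Let $e(t)=\W(f(t))-\W(f_\infty)$, which decreases to zero. We may assume $e>0$, since otherwise the flow is eventually stationary. Take $\sigma,\vartheta$ from Lemma~\ref{LS}. Let $[t_j,s_j)$ be the maximal interval on which $f(t)$ is a normal graph over $f_\infty$ with $\|u(t)\|_{W^{4,2}}<\sigma$. There
\[
-\frac d{dt}e^{1-\vartheta}=\frac{1-\vartheta}2e^{-\vartheta}\D\ge c\|V\|_{L^2}\ge c\|\pa_tu\|_{L^2},
\]
so $\|u(t)\|_{L^2}\le\|u(t_j)\|_{L^2}+Ce(t_j)^{1-\vartheta}$. The curvature bounds control $u$ in every $C^k$. By interpolation, $\|u\|_{W^{4,2}}\le\sigma/2$ on $[t_j,s_j)$ for large $j$. Hence $s_j=\infty$ and $\|\pa_tu\|_{L^2}$ is integrable. So $u(t)\to0$ in $L^2$, and then in every $C^k$.
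\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmconc}]
Let $\varepsilon_0=c(1)$ be the constant in Lemma~\ref{local}(ii). Suppose that $\int_{B_\rho(x)}|A|^2\de\mu<\varepsilon_0$ for all $x$ and all $t\in[t_0,T)$. If at one of these times $\|A\|_\infty\ge\max\{\lambda_0,\rho^{-1},\D^{1/4}\}$, a dilation by $\|A\|_\infty$ contradicts that lemma. So~\eqref{key} holds and Proposition~\ref{regular} applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmN} and~\ref{thmC}]
A stationary flow is global and converges. For any other flow fix $t_0\in(0,T)$. Then $E=\W(f(t_0))<\W(f_0)$ satisfies the strict inequalities of Proposition~\ref{sup}, and Proposition~\ref{regular} applies. This proves Theorem~\ref{thmC}. In the Navier case $\W(f_0)\le4\pi$ by~\eqref{bN}, so the flow converges. Embeddedness follows from Lemma~\ref{simon}.

It remains to consider Navier discs with $\TC(\Gamma)<4\pi$. We take $\delta(\Gamma)<8\pi-2b$, so that the limit exists and is embedded. If no such $\delta(\Gamma)$ forced it to be minimal, there would be nonminimal Willmore discs $f_j$ satisfying~\eqref{N} with $\W(f_j)\to0$. Their curvatures are bounded by Proposition~\ref{sup} and their diameters by~\eqref{far}. By Lemmas~\ref{local} and~\ref{compact}, a subsequence converges smoothly to an immersed minimal disc. Elliptic estimates show that $H_j/\|H_j\|_{L^2}$ subconverges to a nonzero solution of
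\[
\Delta\psi+|A|^2\psi=0,\qquad\psi=0\text{ on }\pa\Sigma .
\]
On the other hand, $\int|K|\de\mu\le\TC(\Gamma)-2\pi<2\pi$. By the theorem of Barbosa and do Carmo~\cite{BdC}, a minimal domain whose Gauss image has area less than $2\pi$ has positive second variation for all nontrivial normal variations fixing the boundary. This is a contradiction.
\end{proof}

We close with some examples which locate the thresholds.

\begin{rem}\label{enneper}
Lemma~\ref{simon} gives $m+4\pi\ge8\pi-2b$, so for discs Theorem~\ref{thmC}(a) contains (b). To see that it goes further, let $f:\mathbb C\to\R^3$ be Enneper's surface, for which $\theta_\infty=3$. Let $G$ be a large smooth Jordan domain. It contains double points, and for a generic choice $f|_{\pa G}$ is an embedding. For the clamped data of $f|_G$ we have $m=0$ and $b\ge4\pi$. By~\eqref{simonid} and~\eqref{bubbleid}, the integral in~\eqref{defb} is at most
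\[
6\pi-2\int_{\mathbb C\setminus G}\frac{\scal{f-x,n}^2}{|f-x|^4}\de\mu .
\]
The last integral is positive and lower semicontinuous in $x$, and the integral in~\eqref{defb} tends to zero as $|x|\to\infty$. Hence $b<6\pi$. So the threshold in (a) is positive, while $8\pi-2b\le0$.
\end{rem}

For the next statement, let $\Sigma$ be a disc, let $\gamma$ run $k$ times around the unit circle in $\{x_3=0\}$, and let $\eta_0=\gamma$. Applying~\eqref{simonid} to the flat disc and~\eqref{bubbleid} to its plane gives $b=2\pi k$, where the integral in~\eqref{defb} is counted with multiplicity. The proofs of Propositions~\ref{short}, \ref{continuation} and~\ref{regular} remain valid when $\gamma$ is a covering of $\Gamma$. The first example follows the idea of~\cite{Bl}, and the rigidity argument follows~\cite{Pa,Da}.

\begin{prop}\label{sharp}
For every $\delta>0$ there are admissible clamped discs whose flows have unbounded curvature, with
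\begin{enumerate}
\item[(i)] $k=1$ and $\W(f_0)<m+4\pi+\delta=4\pi+\delta$;
\item[(ii)] $k=3$ and $\W(f_0)<12\pi-2b+\delta=\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that a Willmore disc with these data is planar. Apply~\eqref{firstvar} to the dilations, which preserve $\W$. On the boundary $w=\scal{f,n}=0$ and $\pa_\eta w=-H$, so $\int_{\pa\Sigma}H^2\de s=0$. Hence on $\pa\Sigma$ we have $A=0$ and, by the Codazzi equations, $\nabla A=\pa_\eta H\,\eta\otimes\eta\otimes\eta$. Formula~\eqref{ddY} gives
\begin{equation}\label{Qbdry}
Q=-(\pa_\eta H)^2\scal{f_z,\eta}^4\,dz^4\qquad\text{on }\pa\Sigma .
\end{equation}
Write $Q=q\,dz^4$ in a conformal parametrization by the unit disc. Then $z^4q$ is holomorphic, real on the boundary and zero at the origin, so $q=0$. Thus $H$ has zero Cauchy data and vanishes, and then so does the third component of $f$.

(ii) The end of Enneper's surface is a three-valued graph with height of order $r^{2/3}$. Dilate it by $\varepsilon$ and cut off the height on $\{\frac14\le r\le\frac12\}$. This gives admissible discs with $\W=O(\varepsilon^{2/3})$. If the curvature stayed bounded, for small $\varepsilon$ the flow would converge by Proposition~\ref{regular}. The limit would be a planar immersed disc whose boundary has total geodesic curvature $6\pi$, against the Gauss--Bonnet theorem.

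(i) Take a unit sphere tangent to the flat disc at the origin, flatten it near that point, and join the two sheets by a very small catenoidal neck. This gives admissible discs of revolution with energy arbitrarily close to $4\pi$. Choose the side of the sphere so that the tangent of the profile curve turns by $2\pi$ rather than $0$. The flow preserves the symmetry, by uniqueness, and hence this angle. So it cannot converge to a planar disc.

If the curvature stayed bounded, the diameter would therefore tend to infinity. Lemma~\ref{compact}, with base points on $\pa\Sigma$, would give a noncompact Willmore surface of revolution with the same boundary data. It is proper by~\eqref{Phi} and Lemma~\ref{simon}, and $\int|A|^2\de\mu<\infty$ by~\eqref{GB}. The proof of Lemma~\ref{ends}(ii) gives $|\nabla^lA|=o(|f|^{-1-l})$ for all $l$. The dilation term in~\eqref{firstvar} over distant parallels thus tends to zero, so again $A=0$ and~\eqref{Qbdry} hold on the boundary. As $Q$ is holomorphic and rotationally invariant, $r^4|Q|_g$ is constant, where $r$ is the distance from the axis. By~\eqref{Qdecay}, $Q=0$. As before the surface is planar, so it is the flat disc, a contradiction.
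\end{proof}

\begin{rem}
The constant $8\pi$ in Proposition~\ref{sup}(b) is also optimal for Navier conditions. Two concentric coplanar circles have $b=4\pi$. Joining their discs by a shrinking catenoidal neck gives annuli with $\W\to0$, $\D\to0$ and $\|A\|_\infty\to\infty$. We do not prove that the Navier flows starting at these annuli become singular.
\end{rem}

\section{Appendix}

We check the gradient inequality used above. The nonlinear condition $H=0$ is treated as a component of the gradient. For an approach to nonlinear boundary conditions through Banach manifolds, see~\cite{DRSS}.

\begin{lemma}\label{LS}
Let $f_\infty:\Sigma\to\R^3$ be a Willmore immersion satisfying~\eqref{N} or~\eqref{C}. There are $\sigma,C>0$ and $\vartheta\in[\frac12,1)$ such that
\[
|\W(f)-\W(f_\infty)|^\vartheta\le C\|V\|_{L^2}
\]
for every $f=f_\infty+un_\infty$ with the same boundary conditions and $\|u\|_{W^{4,2}}<\sigma$.
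\end{lemma}

\begin{proof}
We use~\cite[Theorem~2]{FM}, which states the following. Let $\mathcal X\subset\mathcal Y\subset\mathcal X^*$ be continuous embeddings of Banach spaces, such that the induced bilinear form on $\mathcal X$ is definite. Let $\mathcal E$ be a $C^2$ function near $0\in\mathcal X$ with an analytic gradient map $\mathcal M$ into $\mathcal Y$. If $\mathcal M(0)=0$ and $\mathcal M'(0)$ is Fredholm of index zero, then $|\mathcal E(u)-\mathcal E(0)|^\vartheta\le C\|\mathcal M(u)\|_{\mathcal Y}$ near $0$, for some $\vartheta\in[\frac12,1)$.

Let $\mathcal E(u)=\W(f_\infty+un_\infty)$. In the Navier case take
\[
\mathcal X=W^{4,2}(\Sigma)\cap W_0^{1,2}(\Sigma),\qquad\mathcal Y=L^2(\Sigma)\times W^{3/2,2}(\pa\Sigma).
\]
We embed $\mathcal X$ by $u\mapsto(u,0)$, and let $(v,h)\in\mathcal Y$ act by $\phi\mapsto\int v\phi\de\mu+\int_{\pa\Sigma}h\,\pa_\eta\phi\de s$, in the metric of $f_\infty$. By~\eqref{firstvar},
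\[
\mathcal M(u)=\tfrac12\big(-J_1V,\;J_2H|_{\pa\Sigma}\big),
\]
where $J_1,J_2$ are analytic in $(u,\nabla u)$ and equal $1$ at $u=0$. This map is analytic, because $W^{2,2}$ is a Banach algebra and $V$ is affine in $\nabla^3u$ and $\nabla^4u$. Moreover, $2\mathcal M'(0)$ is a compact perturbation of $u\mapsto(\Delta^2u,\Delta u|_{\pa\Sigma})$. The latter is an isomorphism, as one sees by solving two Dirichlet problems. The theorem applies, and the second component of $\mathcal M(u)$ vanishes when $f$ satisfies~\eqref{N}.

In the clamped case take $\mathcal X=W^{4,2}\cap W_0^{2,2}$, $\mathcal Y=L^2$ and $\mathcal M(u)=-\frac12J_1V$. The argument is the same, since $\Delta^2:\mathcal X\to\mathcal Y$ is an isomorphism.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, \emph{Comm. Pure Appl. Math.} 12 (1959), 623--727.
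\bibitem{BdC} J. L. Barbosa, M. do Carmo, On the size of a stable minimal surface in $\R^3$, \emph{Amer. J. Math.} 98 (1976), 515--528.
\bibitem{Bl} S. Blatt, A singular example for the Willmore flow, \emph{Analysis} 29 (2009), 407--430.
\bibitem{BS} S. Blatt, M. Schlierf, A new localization approach for Willmore flows: Asymptotic analysis for the Dirichlet problem, arXiv:2610.26602.
\bibitem{Bre} P. Breuning, Immersions with bounded second fundamental form, \emph{J. Geom. Anal.} 25 (2015), 1344--1386.
\bibitem{Bry} R. Bryant, A duality theorem for Willmore surfaces, \emph{J. Differential Geom.} 20 (1984), 23--53.
\bibitem{CFS} R. Chill, E. Fa\v{s}angov\'a, R. Sch\"atzle, Willmore blowups are never compact, \emph{Duke Math. J.} 147 (2009), 345--376.
\bibitem{Da} A. Dall'Acqua, Uniqueness for the homogeneous Dirichlet Willmore boundary value problem, \emph{Ann. Global Anal. Geom.} 42 (2012), 411--420.
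\bibitem{DLP} A. Dall'Acqua, C.-C. Lin, P. Pozzi, Flow of elastic networks: long-time existence result, arXiv:1812.11367.
\bibitem{DRSS} A. Dall'Acqua, F. Rupp, R. Sch\"atzle, M. Schlierf, Stability of the free boundary Willmore problem, arXiv:2601.18388.
\bibitem{DG} K. Deckelnick, H.-C. Grunau, A Navier boundary value problem for Willmore surfaces of revolution, \emph{Analysis} 29 (2009), 229--258.
\bibitem{Di} A. Diana, Elastic flow of curves with partial free boundary, arXiv preprint, 2023.
\bibitem{Ei} S. Eichmann, Improved long time existence for the Willmore flow of surfaces of revolution with Dirichlet data, arXiv:2402.05580.
\bibitem{EWW} T. Ekholm, B. White, D. Wienholtz, Embeddedness of minimal surfaces with total boundary curvature at most $4\pi$, \emph{Ann. of Math.} 155 (2002), 209--234.
\bibitem{FM} P. Feehan, M. Maridakis, {\L}ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces, \emph{J. Reine Angew. Math.} 765 (2020), 35--67.
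\bibitem{GMP} H. Garcke, J. Menzel, A. Pluda, Long time existence of solutions to an elastic flow of networks, arXiv:1901.03246.
\bibitem{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{KS1} E. Kuwert, R. Sch\"atzle, The Willmore flow with small initial energy, \emph{J. Differential Geom.} 57 (2001), 409--441.
\bibitem{KS2} E. Kuwert, R. Sch\"atzle, Gradient flow for the Willmore functional, \emph{Comm. Anal. Geom.} 10 (2002), 307--339.
\bibitem{KS3} E. Kuwert, R. Sch\"atzle, Removability of point singularities of Willmore surfaces, \emph{Ann. of Math.} 160 (2004), 315--357.
\bibitem{LN} T. Lamm, H. T. Nguyen, Branched Willmore spheres, arXiv:1112.2877.
\bibitem{La} J. Langer, A compactness theorem for surfaces with $L_p$-bounded second fundamental form, \emph{Math. Ann.} 270 (1985), 223--234.
\bibitem{LY} P. Li, S.-T. Yau, A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces, \emph{Invent. Math.} 69 (1982), 269--291.
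\bibitem{Li} Y. Li, Some remarks on Willmore surfaces embedded in $\R^3$, \emph{J. Geom. Anal.} 26 (2016), 2411--2424.
\bibitem{Lin} C.-C. Lin, $L^2$-flow of elastic curves with clamped boundary conditions, \emph{J. Differential Equations} 252 (2012), 6414--6428.
\bibitem{MN} F. C. Marques, A. Neves, Min-max theory and the Willmore conjecture, \emph{Ann. of Math.} 179 (2014), 683--782.
\bibitem{Me} J. Menzel, \emph{Boundary Value Problems for Evolutions of Willmore Type}, PhD thesis, University of Regensburg, 2020.
\bibitem{NP} M. Novaga, M. Pozzetta, Connected surfaces with boundary minimizing the Willmore energy, arXiv:1910.00873.
\bibitem{Os} R. Osserman, \emph{A Survey of Minimal Surfaces}, Dover, 1986.
\bibitem{Pa} B. Palmer, Uniqueness theorems for Willmore surfaces with fixed and free boundaries, \emph{Indiana Univ. Math. J.} 49 (2000), 1581--1601.
\bibitem{Sc1} M. Schlierf, On the convergence of the Willmore flow with Dirichlet boundary conditions, arXiv:2303.05374.
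\bibitem{Sc2} M. Schlierf, Global existence for the Willmore flow with boundary via Simon's Li--Yau inequality, arXiv preprint, 2024.
\bibitem{Si} L. Simon, Existence of surfaces minimizing the Willmore functional, \emph{Comm. Anal. Geom.} 1 (1993), 281--326.
\bibitem{So} V. A. Solonnikov, On boundary value problems for linear parabolic systems of differential equations of general form, \emph{Proc. Steklov Inst. Math.} 83 (1965).
\bibitem{St} M. Struwe, On the evolution of harmonic mappings of Riemannian surfaces, \emph{Comment. Math. Helv.} 60 (1985), 558--581.
\end{thebibliography}

\end{document}
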